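\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\Fin}{\mathcal{F}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dt}{\tilde{\mathrm{D}}}
\newcommand{\SD}{\slashed{\mathrm{D}}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Rt}{\tilde{\mathrm{R}}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\ii}{\mathrm{i}}
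\newcommand{\Lp}[1]{\mathrm{L}^{#1}}
\newcommand{\Sob}[1]{\mathrm{H}^{#1}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}^\infty}
\newcommand{\cotan}{\mathrm{T}^*\cM}
\newcommand{\Sec}{\mathrm{S}^{\mathrm{o}}_{\omega,\sigma}}
\newcommand{\Hol}{\mathrm{Hol}^\infty}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Riesz continuity by energy estimates]
{Riesz continuity under perturbations of boundary conditions by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riesz continuity, Dirac operator, functional calculus, boundary value problems, paraproduct}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bandara and Ros\'en that the holomorphic functional calculus of a self-adjoint first-order elliptic operator with a local boundary condition satisfies a Lipschitz estimate under $\Lp{\infty}$ perturbations. The proof uses the spectral theorem and integration by parts. It needs no dyadic cubes, off-diagonal estimates, Carleson embedding or interpolation theory, and the hypotheses on volume growth, Poincar\'e inequalities and bounded geometry can be dropped. We also derive the Riesz continuity of the Atiyah--Singer Dirac operator in its boundary condition directly from Green's formula.
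\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give an elementary proof of the estimate
\begin{equation}\label{eq:goal}
\norm{f(\Dt)-f(\D)}_{\Lp2\to\Lp2}\lesssim \norm{f}_\infty\big(\norm{A_1}_\infty+\norm{A_2}_\infty+\norm{A_3}_\infty\big),
\end{equation}
which is the main theorem of \cite{BR} by Bandara and Ros\'en. Here $\D$ and
\[
\Dt=\D+A_1\nabla+\divv A_2+A_3
\]
are self-adjoint elliptic operators on a manifold with compact boundary, subject to the same local boundary condition, and $f$ is bounded and holomorphic on a sector-like neighbourhood of the real line. The choice $f(\zeta)=\zeta(1+\zeta^2)^{-1/2}$ measures distance in the Riesz metric, whose role in the theory of spectral flow is described by Lesch in \cite{Lesch}. Proposition 2.2 of that paper bounds the Riesz distance by the norm of $\Dt-\D$ from $\Sob1$ to $\Lp2$, but this norm involves $\nabla A_2$. The point of \eqref{eq:goal} is that no derivative of a coefficient appears.

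For manifolds without boundary, \eqref{eq:goal} is due to Bandara, McIntosh and Ros\'en in \cite{BMcR}. Both there and in \cite{BR}, the problem is reduced to quadratic estimates in which a multiplier stands between a function of $\Dt$ and a function of $\D$. These are established with dyadic cubes, off-diagonal decay, principal part approximations and Carleson's theorem. To deal with the boundary, \cite{BR} adds a local $T(1)$ argument and an interpolation theorem for fractional Sobolev spaces of sections. We know of no other proof.

Our argument has three steps. Write $V=\Dt-\D$, and let $\varepsilon$ be the sum of the three norms in \eqref{eq:goal}. The first step removes $\Dt$ from the problem. Although $V$ need not be small from $\Sob1$ to $\Lp2$, it has size $\sqrt\varepsilon$ halfway down the Sobolev scale. Hence the remainder in the resolvent expansion
\[
\Rt_\zeta-\R_\zeta=\R_\zeta V\R_\zeta+\R_\zeta V\Rt_\zeta V\R_\zeta
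\]
contributes only $O(\varepsilon)$. The second step treats the linear term. We write $V$ as a commutator $[T,\D]$ plus a form of size $\varepsilon$ at the same halfway level. The commutator contributes exactly $[T,f(\D)]$, and the boundary term is simply part of the error. The third step is the bound $\norm{T}\lesssim\varepsilon$. We regularise the coefficients by a discrete heat flow and sum the resulting energy inequalities, which telescope.

Several of these devices have a history. From \cite{BMcR,BR} we keep the use of the Riesz--Weitzenb\"ock condition to differentiate $\nabla(\D+\ii)^{-1}$ once more, and the use of Stokes' theorem and the trace inequality on $\divv A_2$. Splitting off a commutator goes back to Friedrichs \cite{Friedrichs}, and $T$ is a paraproduct in the sense of Coifman and Meyer \cite{CM} and Bony \cite{Bony}. Lemma \ref{lem:contour} is a smoothing estimate in the spirit of Kato \cite{Kato}, and its semigroup analogue is a case of Le Merdy's admissibility theorem \cite{LeMerdy}; see also \cite{Haak} by Haak. Proving a Carleson-type inequality by integration by parts is the idea of Uchiyama's lemma, for which we refer to \cite{PTW} by Petermichl, Treil and Wick and \cite{Knese} by Knese. Kova\v{c} and \v{S}kreb \cite{KS} estimate heat flow paraproducts on the line by a related Bellman function argument. What we contribute is the first step, an energy argument adapted to the spectral projections of $\D$, and their combination. No result from the papers just named is used in the proofs.

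In \S\ref{sec:setup} we state the main theorem and prove the one fact about resolvents that we need. That fact alone yields, in \S\ref{sec:dirac}, the estimate of \cite{BR} for the Atiyah--Singer Dirac operator. The three steps above are carried out in \S\ref{sec:proof}.

\section{Setup and statement of the main theorem}\label{sec:setup}

\subsection{Manifolds, bundles and Sobolev spaces}

Let $\cM$ be a smooth Riemannian manifold that is complete as a metric space. We assume that its boundary $\Sigma$ is smooth and compact, and denote the outward unit normal by $\nu$. Let $\cV$ be a smooth hermitian bundle of finite rank over $\cM$ with a compatible connection $\nabla$. Bundles built from $\cV$ and $\cotan$ carry the induced metrics and connections. In particular, $|a|$ is the Hilbert--Schmidt norm when $a$ is a linear map between fibres.

We write $\norm{\cdot}$ and $\ip{\cdot,\cdot}$ for the $\Lp2$ norm and inner product, the latter being linear in its first argument. A subscript $\Sigma$ indicates the same quantities for boundary traces. Sections in $\Cc$ are smooth up to the boundary, and their compact supports may meet $\Sigma$. Completeness provides cutoff functions $\chi_n\in\Cc$ that equal $1$ on any given compact set for large $n$, with $0\le\chi_n\le1$ and $\norm{\nabla\chi_n}_\infty\to0$. Thus $\Cc$ is dense in $\Sob1$. With $\divv=-\tr\nabla$, Green's formula reads
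\begin{equation}\label{eq:green}
\ip{\divv Y,u}=\ip{Y,\nabla u}-\ip{Y(\nu),u}_\Sigma,
\qquad Y\in\Sob1(\cotan\otimes\cV),\ u\in\Sob1(\cV).
\end{equation}
Fix a smooth compactly supported vector field $X$ that extends $\nu$. The divergence theorem for $|u|^2X$ gives the trace inequality
\begin{equation}\label{eq:trace}
\norm{u}_\Sigma^2\le c_\Sigma\norm{u}\,\norm{u}_{\Sob1},
\end{equation}
where $c_\Sigma$ depends only on the suprema of $X$ and its divergence.

\subsection{Main theorem}

We impose the following conditions on two operators $\D$ and $\Dt$ in $\Lp2(\cV)$.
\begin{enumerate}[({H}1)]
\item\label{H1} $\D$ and $\Dt$ are self-adjoint with a common domain $\dom\subset\Sob1(\cV)$, and there is $\mathrm C\ge1$ such that both $\norm{\D u}+\norm u$ and $\norm{\Dt u}+\norm u$ lie between $\mathrm C^{-1}\norm{u}_{\Sob1}$ and $\mathrm C\norm{u}_{\Sob1}$ for all $u\in\dom$.
\item\label{H2} For some smooth subbundle $\cE\subset\cV|_\Sigma$, the space $\Cc(\cV;\cE)$ of sections in $\Cc(\cV)$ with boundary values in $\cE$ is a core for $\D$.
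\item\label{H3} The Riesz--Weitzenb\"ock condition holds: every $u$ in the domain of $\D^2$ lies in $\Sob2(\cV)$, and $\norm{\nabla^2u}\le c_W(\norm{\D^2u}+\norm u)$.
\end{enumerate}
Conditions \ref{H1} and \ref{H2} are contained in hypothesis (A8) of \cite{BR}, and \ref{H3} is (A9). Hypothesis (A1) there is finite dimensionality, and we do not need (A2)--(A7).

For $\omega\in(0,\pi/2)$ and $\sigma\in(0,\infty]$, put
\[
\Sec=\{x+\ii y: y^2<x^2\tan^2\omega+\sigma^2\},
\]
and let $\Hol(\Sec)$ be the space of bounded holomorphic functions on this set, with the supremum norm. The following contains Theorem 2.1 of \cite{BR}.

\begin{theorem}\label{thm:main}
Assume \ref{H1}--\ref{H3}, and suppose that
\begin{equation}\label{eq:structure}
\Dt u=\D u+A_1\nabla u+\divv A_2u+A_3u
\end{equation}
in the sense of distributions for all $u\in\dom$, where
\[
A_1\in\Lp\infty(\cL(\cotan\otimes\cV,\cV)),\quad
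A_2\in\Lp\infty\cap\mathrm{Lip}(\cL(\cV,\cotan\otimes\cV)),\quad
A_3\in\Lp\infty(\cL(\cV)).
\]
Put $\norm A_\infty=\norm{A_1}_\infty+\norm{A_2}_\infty+\norm{A_3}_\infty$. Then, for all $\omega\in(0,\pi/2)$, $\sigma\in(0,\infty]$ and $f\in\Hol(\Sec)$,
\[
\norm{f(\Dt)-f(\D)}_{\Lp2\to\Lp2}\lesssim\norm f_\infty\norm A_\infty .
\]
The implicit constant depends only on $\dim\cM$, $\dim\cV$, $\mathrm C$, $c_W$, $c_\Sigma$, $\omega$ and $\sigma$.
\end{theorem}

\begin{remark}\label{rem:trace}
The trace constant $c_\Sigma$ is not among the constants listed in \cite{BR}, although it enters the proof of Proposition 4.2 there. It cannot be omitted. Take $\cM=[0,\delta]$ with $\delta<1$, the trivial bundle $\mathbb C^2$, and $\D(u^1,u^2)=(-\partial_xu^2,\partial_xu^1)$ with $u^1=0$ at both endpoints. With $\Dt=\D+\I$, hypotheses (A1)--(A9) hold uniformly in $\delta$. Since $u=-x\partial_xu+\partial_x(xu)$, we have \eqref{eq:structure} with $\norm A_\infty\lesssim\delta$. Yet $f(\Dt)-f(\D)$ multiplies the constant section $(0,1)$ by $f(1)-f(0)$.
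\end{remark}

\subsection{Functional calculus}\label{sec:calculus}

In this subsection $\D$ is any self-adjoint operator in a Hilbert space. Put $\Lambda=(\I+\D^2)^{1/2}$ and $\R_\zeta=(\zeta-\D)^{-1}$. For integers $j\ge0$, define the spectral pieces
\[
u_j=\mathbf 1_{[2^j,2^{j+1})}(\Lambda)u,\qquad u_{\le j}=u_0+\dots+u_j .
\]
Let $\Fin$ be the dense subspace of those $u$ that have finitely many nonzero pieces. It is invariant under $\D$ and $\R_\zeta$, and we give it the Besov norm
\[
\norm u_*=\sum_j2^{j/2}\norm{u_j}.
\]
If $p$ is a seminorm on $\Fin$, then the triangle inequality $p(u)\le\sum_jp(u_j)$ shows that
\begin{equation}\label{eq:besov}
p(u)^2\le\kappa\norm u\,\norm{\Lambda u}\ \text{ on }\Fin
\quad\Longrightarrow\quad
p(u)^2\le2\kappa\norm u_*^2\ \text{ on }\Fin .
\end{equation}
Below, \emph{Young's inequality} means that the matrix $(2^{-|j-k|/2})_{j,k\ge0}$ is bounded on $\ell^2$.

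By shrinking $\Sec$, we may assume that $\sigma<\infty$. Let $\gamma\subset\Sec$ be the contour $4y^2=x^2\tan^2\omega+\sigma^2$, oriented positively around the real line. It is invariant under conjugation, and $|\im\zeta|\gtrsim1+|\zeta|$ on it. Consequently
\begin{equation}\label{eq:distance}
|\zeta-\lambda|\gtrsim1+|\zeta|+|\lambda|,\qquad\zeta\in\gamma,\ \lambda\in\mathbb R .
\end{equation}
For $n\ge2\sigma$, the functions $f_n(\zeta)=f(\zeta)(1+\ii\zeta/n)^{-1}$ satisfy $\norm{f_n}_\infty\lesssim\norm f_\infty$, and $f_n(\D)\to f(\D)$ strongly by the spectral theorem. In proving our estimates we may therefore assume that $f(\zeta)=O(|\zeta|^{-1})$. Then
\begin{equation}\label{eq:dunford}
f(\D)=\frac1{2\pi\ii}\int_\gamma f(\zeta)\R_\zeta\,d\zeta,
\end{equation}
and the integral converges in norm.

\begin{lemma}\label{lem:contour}
For $u\in\Fin$ we have $\int_\gamma\norm{\R_\zeta u}_*^2\,|d\zeta|\lesssim\norm u^2$, with a constant depending only on $\omega$ and $\sigma$.
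\end{lemma}

\begin{proof}
The part of $\gamma$ on which $2^k\le1+|\zeta|<2^{k+1}$ has length $\lesssim2^k$. On this part, \eqref{eq:distance} gives
\[
\norm{\R_\zeta u}_*\lesssim\sum_j\frac{2^{j/2}}{2^j+2^k}\norm{u_j}\le2^{-k/2}\sum_j2^{-|j-k|/2}\norm{u_j}.
\]
Square, integrate, and sum over $k\ge0$ using Young's inequality.
\end{proof}

\section{The Atiyah--Singer Dirac operator}\label{sec:dirac}

In this section $\cM$ is a spin manifold, $\cV$ is its spinor bundle, and $\SD$ is the Atiyah--Singer Dirac operator. A subspace $\cB\subset\Sob{1/2}(\cV|_\Sigma)$ defines the operator $\SD_\cB$, whose domain consists of those $u\in\Lp2$ with $\SD u\in\Lp2$ and trace in $\cB$; see \cite{BB} by B\"ar and Ballmann. Fix a compact neighbourhood $K$ of $\Sigma$. We say that $\cB$ is \emph{elliptic with constant $C_K$} if every $u$ in this domain is of class $\Sob1$ on $K$ and satisfies
\begin{equation}\label{eq:elliptic}
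\norm u_{\Sob1(K)}\le C_K(\norm{\SD u}+\norm u).
\end{equation}
We choose the vector field $X$ to be supported in $K$, so that the norms on the right of \eqref{eq:trace} may be taken over $K$. Let $\pi_\cB$ be the orthogonal projection of $\Lp2(\cV|_\Sigma)$ onto the closure of $\cB$.

\begin{theorem}\label{thm:dirac}
Let $\cB$ and $\tilde\cB$ be elliptic with constant $C_K$, and suppose that $\SD_\cB$ and $\SD_{\tilde\cB}$ are self-adjoint. Then, for $f\in\Hol(\Sec)$,
\[
\norm{f(\SD_{\tilde\cB})-f(\SD_\cB)}_{\Lp2\to\Lp2}\lesssim\norm f_\infty\norm{\pi_{\tilde\cB}-\pi_\cB}_{\Lp2(\Sigma)\to\Lp2(\Sigma)},
\]
where the implicit constant depends only on $C_K$, $c_\Sigma$, $\omega$ and $\sigma$.
\end{theorem}

For local conditions $\cB=\Sob{1/2}(\cE)$ and $\tilde\cB=\Sob{1/2}(\tilde\cE)$, the projections act fibrewise. The last norm is then the supremum over $\Sigma$ of the gap between the fibres of $\cE$ and $\tilde\cE$, and we recover Theorem 3.1 of \cite{BR}, with $c_\Sigma$ made explicit as in Remark \ref{rem:trace}. The bounds assumed there on curvature, injectivity radius, derivatives of the projections and second-order ellipticity are not required.

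\begin{proof}
Let $\R_\zeta$ and $\Rt_\zeta$ be the resolvents of $\SD_\cB$ and $\SD_{\tilde\cB}$. Sections $\varphi$ and $\psi$ from either domain are locally $\Sob1$ up to the boundary, by \eqref{eq:elliptic} and interior regularity. Applying Green's formula for $\SD$ to $\chi_n\varphi$ and $\psi$, and letting $n\to\infty$, we get
\begin{equation}\label{eq:greendirac}
\ip{\SD\varphi,\psi}-\ip{\varphi,\SD\psi}=\ip{\nu\cdot\varphi,\psi}_\Sigma ,
\end{equation}
where the dot is Clifford multiplication. Every element of $\cB$ is the trace of a compactly supported $\Sob1$ section. So the symmetry of $\SD_\cB$ implies that $\pi_\cB(\nu\cdot\varphi)=0$ for $\varphi$ in its domain.

Now take $\varphi=\R_\zeta u$ and $\psi=\Rt_{\bar\zeta}v$. Then $\SD\varphi=\zeta\varphi-u$ and $\SD\psi=\bar\zeta\psi-v$, and the trace of $\psi$ is fixed by $\pi_{\tilde\cB}$. Thus \eqref{eq:greendirac} becomes
\[
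\ip{(\R_\zeta-\Rt_\zeta)u,v}=\ip{\nu\cdot\varphi,(\pi_{\tilde\cB}-\pi_\cB)\psi}_\Sigma .
\]
By \eqref{eq:dunford},
\[
|\ip{(f(\SD_{\tilde\cB})-f(\SD_\cB))u,v}|\le\norm f_\infty\norm{\pi_{\tilde\cB}-\pi_\cB}\int_\gamma\norm{\R_\zeta u}_\Sigma\norm{\Rt_{\bar\zeta}v}_\Sigma\,|d\zeta| .
\]
For each of the two operators, \eqref{eq:trace}, \eqref{eq:elliptic} and \eqref{eq:besov} bound $\norm\cdot_\Sigma$ by the associated Besov norm. By the Cauchy--Schwarz inequality and Lemma \ref{lem:contour}, the integral is $\lesssim\norm u\norm v$ for $u$ and $v$ in the respective dense subspaces $\Fin$.
\end{proof}

\section{Operator theory and energy estimates}\label{sec:proof}

From now on the hypotheses of Theorem \ref{thm:main} are in force, and implicit constants depend only on the quantities listed there. The notation of \S\ref{sec:calculus} refers to $\D$, while $\tilde\Lambda$ and $\Rt_\zeta$ refer to $\Dt$. Put $\varepsilon=\norm A_\infty$ and $V=\Dt-\D$, which is a symmetric operator on $\dom$. By \ref{H1}, \eqref{eq:trace} and \eqref{eq:besov},
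\begin{equation}\label{eq:norms}
\norm{Vu}\lesssim\norm u_{\Sob1}\simeq\norm{\Lambda u}\simeq\norm{\tilde\Lambda u}\ \text{ on }\dom,
\qquad
\norm u_\Sigma\lesssim\norm u_*\ \text{ on }\Fin .
\end{equation}
Since $A_2$ is bounded and Lipschitz, it maps $\Sob1$ to $\Sob1$. This is the only use of its Lipschitz regularity. Hence \eqref{eq:green} gives, for $u,v\in\dom$,
\begin{equation}\label{eq:form}
\ip{Vu,v}=\ip{A_1\nabla u,v}+\ip{u,A_2^*\nabla v}+\ip{A_3u,v}-\ip{(A_2u)(\nu),v}_\Sigma .
\end{equation}
Estimating the last term by \eqref{eq:trace} and the inequality of arithmetic and geometric means, we obtain
\begin{equation}\label{eq:small}
|\ip{Vu,v}|\lesssim\varepsilon\big(\norm u_{\Sob1}\norm v+\norm u\,\norm v_{\Sob1}\big).
\end{equation}

\subsection{Reduction to a commutator}

For a bounded operator $T$ and $u,v\in\Fin$, write
\[
[T,\D](u,v)=\ip{T\D u,v}-\ip{Tu,\D v}.
\]

\begin{proposition}\label{prop:reduction}
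Suppose that there is an operator $T$ on $\Lp2(\cV)$ with $\norm T\lesssim\varepsilon$ and
\begin{equation}\label{eq:decomp}
|\ip{Vu,v}-[T,\D](u,v)|\lesssim\varepsilon\norm u_*\norm v_*,\qquad u,v\in\Fin .
\end{equation}
Then $\norm{f(\Dt)-f(\D)}\lesssim\varepsilon\norm f_\infty$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:half}
\norm{\tilde\Lambda^{-1/2}Vu}^2\lesssim\varepsilon\norm u_*^2,\qquad u\in\Fin .
\end{equation}
Let $w=\tilde\Lambda^{-1}Vu\in\dom$. By \eqref{eq:norms}, $\norm w_{\Sob1}\simeq\norm{Vu}\lesssim\norm u_{\Sob1}$. Moreover $V\tilde\Lambda^{-1}$ is bounded and $V$ is symmetric, so that $w=(V\tilde\Lambda^{-1})^*u$ and $\norm w\lesssim\norm u$. Now \eqref{eq:small} yields
\[
\norm{\tilde\Lambda^{-1/2}Vu}^2=\ip{Vu,w}\lesssim\varepsilon\norm u\,\norm{\Lambda u},
\]
and \eqref{eq:half} follows from \eqref{eq:besov}.

Next, fix $u,v\in\Fin$ and $\zeta\in\gamma$, and put $\varphi=\R_\zeta u$ and $\psi=\R_{\bar\zeta}v$. Two applications of the resolvent identity give
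\[
\ip{(\Rt_\zeta-\R_\zeta)u,v}=\ip{V\varphi,\psi}+\ip{\Rt_\zeta V\varphi,V\psi}.
\]
We have $\norm{\tilde\Lambda\Rt_\zeta}\lesssim1$ by \eqref{eq:distance}. So \eqref{eq:half} bounds the second term by a multiple of $\varepsilon\norm\varphi_*\norm\psi_*$. By \eqref{eq:decomp}, and up to an error of the same size, the first term equals
\[
[T,\D](\varphi,\psi)=\ip{T(\zeta\varphi-u),\psi}-\ip{T\varphi,\bar\zeta\psi-v}=\ip{(T\R_\zeta-\R_\zeta T)u,v}.
\]
Multiply by $f(\zeta)/2\pi\ii$ and integrate over $\gamma$. From \eqref{eq:dunford} and Lemma \ref{lem:contour} we get
\begin{align*}
\big|\big\langle\big(f(\Dt)-f(\D)-[T,f(\D)]\big)u,v\big\rangle\big|
&\lesssim\varepsilon\norm f_\infty\int_\gamma\norm{\R_\zeta u}_*\norm{\R_{\bar\zeta}v}_*\,|d\zeta|\\
&\lesssim\varepsilon\norm f_\infty\norm u\norm v .
\end{align*}
Since $\Fin$ is dense and $\norm{[T,f(\D)]}\le2\norm T\norm f_\infty$, the proof is complete.
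\end{proof}

\subsection{Energy estimates}\label{sec:energy}

Let $\cW=\cL(\cotan\otimes\cV,\cV)$. In this subsection we fix an integer $J\ge0$ and a section $B\in\Lp2(\cW)$ with $|B|\le1$. Put $a_{J+1}=B$. For $j=J,\dots,0$ in turn, let $a_j$ be the unique minimiser in $\Sob1(\cW)$ of
\[
a\mapsto\norm{a-a_{j+1}}^2+4^{-j}\norm{\nabla a}^2 .
\]
This is an implicit Euler step for the Neumann heat flow, and $a_j$ is a regularisation of $B$ at the length scale $2^{-j}$. The Euler--Lagrange equation is
\begin{equation}\label{eq:euler}
\ip{a_{j+1}-a_j,b}=4^{-j}\ip{\nabla a_j,\nabla b},\qquad b\in\Sob1(\cW).
\end{equation}
By downward induction, $|a_j|\le1$. Indeed, replacing $a$ by $a/\max(1,|a|)$ does not increase $|a-a_{j+1}|$, because $|a_{j+1}|\le1$. Nor does it increase $|\nabla a|$, because the connection is compatible with the metric.

For a section $\varphi$ of $\cV$ or of $\cotan\otimes\cV$, define
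\[
q_j(\varphi)=2^{-j}\big\|\,|\nabla a_j|\,|\varphi|\,\big\| .
\]

\begin{lemma}\label{lem:energy}
Let $0\le j\le J$, $\varphi\in\Sob1(\cV)$ and $\psi\in\Sob1(\cotan\otimes\cV)$.
\begin{enumerate}[(i)]
\item We have
\begin{equation}\label{eq:energy}
q_j(\varphi)^2\le\int_\cM(|a_{j+1}|^2-|a_j|^2)|\varphi|^2+4^{1-j}\norm{\nabla\varphi}^2 .
\end{equation}
In particular $q_j(\varphi)\le\norm\varphi+2^{1-j}\norm{\nabla\varphi}$. The same estimates hold for $\psi$.
\item We have $|\ip{(a_{j+1}-a_j)\psi,\varphi}|\le2^{-j}\big(q_j(\varphi)\norm{\nabla\psi}+q_j(\psi)\norm{\nabla\varphi}\big)$.
\item The sections $a_j^*\varphi$ and $|a_j|^2\varphi$ have $\Sob1$ norms $\lesssim\norm\varphi_{\Sob1}+2^jq_j(\varphi)$. If $\varphi\in\dom$, then $|a_j|^2\varphi\in\dom$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $\varphi,\psi\in\Cc$. For (i), take $b=|\varphi|^2a_j$ in \eqref{eq:euler} and pass to real parts. Pointwise, $\re\ip{a_{j+1}-a_j,a_j}\le\frac12(|a_{j+1}|^2-|a_j|^2)$. Since $|a_j|\le1$, it follows that
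\begin{align*}
\frac12\int_\cM(|a_{j+1}|^2-|a_j|^2)|\varphi|^2
&\ge q_j(\varphi)^2-2^{1-j}q_j(\varphi)\norm{\nabla\varphi}\\
&\ge\tfrac12q_j(\varphi)^2-\tfrac12\,4^{1-j}\norm{\nabla\varphi}^2 .
\end{align*}
The argument for $\psi$ is identical. For (ii), take $b$ to be the fibrewise rank one map $\xi\mapsto\ip{\xi,\psi}\varphi$. Then the left side of \eqref{eq:euler} is $\ip{(a_{j+1}-a_j)\psi,\varphi}$, and $|\nabla b|\le|\varphi||\nabla\psi|+|\psi||\nabla\varphi|$. The bounds in (iii) come from the product rule.

By (i), multiplication by $|\nabla a_j|$ is bounded from $\Sob1$ to $\Lp2$. All these estimates therefore extend to $\Sob1$ by density, and multiplication by $|a_j|^2$ is bounded on $\Sob1$.

By \ref{H1} and \ref{H2}, $\dom$ is the closure of $\Cc(\cV;\cE)$ in $\Sob1$. So it suffices to prove the last assertion for $\varphi\in\Cc(\cV;\cE)$. Choose functions $\eta_n\in\Cc$ converging to $|a_j|^2$ in $\Sob1$. Then $\eta_n\varphi\in\Cc(\cV;\cE)$, and $\eta_n\varphi\to|a_j|^2\varphi$ in $\Sob1$.
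\end{proof}

Given $v\in\Fin$, put $\beta_j=\sum_{k\le j}2^{(k-j)/2}\norm{v_k}$. Young's inequality and \eqref{eq:norms} show that
\begin{equation}\label{eq:beta}
\sum_j\beta_j^2\lesssim\norm v^2,\qquad
\norm{v_{\le j}}_{\Sob1}\lesssim2^j\beta_j,\qquad
\norm{v_{\le j}}_\Sigma\lesssim2^{j/2}\beta_j .
\end{equation}
The next lemma takes the place of the Carleson measure estimates in \cite{BR}.

\begin{lemma}\label{lem:quadratic}
For $v\in\Fin$ we have $\sum_{j=0}^Jq_j(v_{\le j})^2\lesssim\norm v^2$.
\end{lemma}

\begin{proof}
Call the sum $S^2$; it is finite by Lemma \ref{lem:energy}. Apply \eqref{eq:energy} to $v_{\le j}$ and sum by parts, with $v_{\le-1}=0$. By \eqref{eq:beta}, the gradient terms add up to $O(\norm v^2)$, so that
\[
S^2\le\int_\cM|B|^2|v_{\le J}|^2+\sum_{j=0}^J\int_\cM|a_j|^2\big(|v_{\le j-1}|^2-|v_{\le j}|^2\big)+O(\norm v^2).
\]
Pointwise, $|v_{\le j-1}|^2-|v_{\le j}|^2=|v_j|^2-2\re\ip{v_{\le j},v_j}$. Hence
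\[
S^2\lesssim\norm v^2+\sum_{j=0}^J\big|\ip{|a_j|^2v_{\le j},v_j}\big| .
\]
By Lemma \ref{lem:energy}(iii), $|a_j|^2v_{\le j}$ belongs to $\dom$, and
\[
\big|\ip{|a_j|^2v_{\le j},v_j}\big|\le\norm{\Lambda(|a_j|^2v_{\le j})}\,\norm{\Lambda^{-1}v_j}
\lesssim\big(\beta_j+q_j(v_{\le j})\big)\norm{v_j}.
\]
The Cauchy--Schwarz inequality now gives $S^2\lesssim\norm v^2+S\norm v$, and so $S\lesssim\norm v$.
\end{proof}

\subsection{The paraproduct}

\begin{proposition}\label{prop:para}
For every $B\in\Lp\infty(\cW)$, the formula
\[
\ip{T_Bu,v}=\sum_l\ip{B\nabla(\D+\ii)^{-1}u_l,v_{\le l}},\qquad u,v\in\Fin,
\]
defines a bounded operator on $\Lp2(\cV)$ with $\norm{T_B}\lesssim\norm B_\infty$. Moreover,
\begin{equation}\label{eq:para}
|\ip{B\nabla u,v}-[T_B,\D](u,v)|\lesssim\norm B_\infty\norm u_*\norm v_*,\qquad u,v\in\Fin .
\end{equation}
\end{proposition}

\begin{proof}
Normalise so that $|B|\le1$. Fix $u,v\in\Fin$, and choose $J$ with $u_l=0$ for $l>J$. The sum is finite, so by dominated convergence it suffices to bound it when $B$ has compact support. Then \S\ref{sec:energy} applies, and for $l\le J$ we have
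\[
B=a_l+\sum_{j=l}^J(a_{j+1}-a_j).
\]
Put $w_l=(\D+\ii)^{-1}u_l$. By \eqref{eq:norms} and \ref{H3},
\begin{equation}\label{eq:w}
2^l\norm{w_l}+2^{l/2}\norm{w_l}_\Sigma+\norm{\nabla w_l}+2^{-l}\norm{\nabla^2w_l}\lesssim\norm{u_l}.
\end{equation}

In the term containing $a_l$ we integrate by parts, using \eqref{eq:green} with $Y=a_l^*v_{\le l}$. The inequality $|Y|\le|v_{\le l}|$ passes to the traces. So Lemma \ref{lem:energy}(iii), \eqref{eq:beta} and \eqref{eq:w} give
\[
|\ip{a_l\nabla w_l,v_{\le l}}|\lesssim\norm{w_l}\,\norm{Y}_{\Sob1}+\norm{w_l}_\Sigma\norm{v_{\le l}}_\Sigma
\lesssim\norm{u_l}\big(q_l(v_{\le l})+\beta_l\big).
\]

Now let $l\le j\le J$. By Lemma \ref{lem:energy}(i) and \eqref{eq:w}, we have $q_j(\nabla w_l)\lesssim\norm{u_l}$. Hence Lemma \ref{lem:energy}(ii) gives
\[
|\ip{(a_{j+1}-a_j)\nabla w_l,v_{\le l}}|\lesssim2^{l-j}\norm{u_l}\big(q_j(v_{\le l})+\beta_l\big).
\]
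Lemma \ref{lem:energy}(i) also shows that $q_j(v_k)\lesssim\norm{v_k}$ for $k\le j$, so that
\[
q_j(v_{\le l})+\beta_l\lesssim q_j(v_{\le j})+\sum_{l<k\le j}\norm{v_k}+\beta_l\le q_j(v_{\le j})+2^{(j-l)/2}\beta_j .
\]
Collecting these estimates, we find that
\[
\sum_l|\ip{B\nabla w_l,v_{\le l}}|\lesssim\sum_{0\le l\le j\le J}2^{(l-j)/2}\norm{u_l}\big(q_j(v_{\le j})+\beta_j\big)\lesssim\norm u\norm v ,
\]
by Young's inequality, Lemma \ref{lem:quadratic} and \eqref{eq:beta}. Thus $\norm{T_B}\lesssim1$.

It is enough to check \eqref{eq:para} when $u=u_l$ and $v=v_k$ are single spectral pieces. Note that
\[
[T_B,\D](u,v)=\ip{T_B(\D+\ii)u,v}-\ip{T_Bu,(\D-\ii)v}.
\]
If $k>l$, both terms vanish, and the left side of \eqref{eq:para} is $|\ip{B\nabla u,v}|\lesssim2^l\norm u\norm v$. If $k\le l$, the first term equals $\ip{B\nabla u,v}$, and the left side of \eqref{eq:para} is $|\ip{T_Bu,(\D-\ii)v}|\lesssim2^k\norm u\norm v$. Since $2^{\min(k,l)}\le2^{l/2}2^{k/2}$, we obtain \eqref{eq:para} in both cases.
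\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $T=T_{A_1}-(T_{A_2^*})^*$, so that $\norm T\lesssim\varepsilon$ by Proposition \ref{prop:para}. For $u,v\in\Fin$,
\[
[T,\D](u,v)=[T_{A_1},\D](u,v)+\overline{[T_{A_2^*},\D](v,u)} .
\]
By \eqref{eq:para}, this differs from the sum of the first two terms in \eqref{eq:form} by $O(\varepsilon\norm u_*\norm v_*)$. The other two terms in \eqref{eq:form} are $O(\varepsilon\norm u_*\norm v_*)$ as well, because $\norm u+\norm u_\Sigma\lesssim\norm u_*$ by \eqref{eq:norms}. Hence \eqref{eq:decomp} holds, and Proposition \ref{prop:reduction} gives the theorem.
\end{proof}

\end{document}
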